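# Transverse instability of line solitary waves: exact unstable solutions, generic growth, and the sharp escape time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousset and Tzvetkov proved that a transversally unstable eigenmode of a line solitary wave implies nonlinear instability in $L^2$. They assumed a sign condition, an Evans function, resolvent bounds and the existence of multipliers. We remove these hypotheses and obtain instability in a fixed bounded region. On the plane we show that generic perturbations either blow up or grow at the full linear rate along a sequence of times tending to infinity. For analytic nonlinearities we construct exact unstable solutions without a spectral gap. Under the sign condition we use them to follow the solution with data $Q+\delta\varphi$, for a fixed generic localized $\varphi$, up to an amplitude independent of $\delta$. This gives its nonlinear profile, and its escape time up to $O(1)$.

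## 1. Introduction

### 1.1 Setting

Consider
$$\partial_tu=J\big(Pu+\nabla F(u)\big),\qquad u(t,x,y)\in\mathbb R^d,\quad x\in\mathbb R .$$
On the *plane*, $y\in\mathbb R$ and we put $\Gamma=\mathbb R$. On a *cylinder*, $y$ has period $2\pi/\kappa$ and we put $\Gamma=\kappa\mathbb Z$. The operators $J,P$ are Fourier multipliers with matrix symbols $J(\xi,k),P(\xi,k)$. We write $J_k,P_k$ for the multipliers in $x$ at fixed $k$.

The function $F$ is smooth, with $\nabla F(0)=0$ and $\nabla^2F(0)=0$. The solitary wave $Q\in H^\infty(\mathbb R)$ solves $P_0Q+\nabla F(Q)=0$. Then $v=u-Q$ solves
$$\partial_tv=Av+JN(v),\tag{1}$$
where
$$A=J(P+R),\qquad R=\nabla^2F(Q),\qquad N(v)=\nabla F(Q+v)-\nabla F(Q)-Rv .$$

We write $|\cdot|_s$ for the $H^s(\mathbb R)$ norm and $\|\cdot\|_s$ for the $H^s$ norm in $(x,y)$, with $s$ an integer. Equations involving $P$ are understood on the Fourier side, for almost every frequency, and integrated in time where appropriate.

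Let $A_k=J_k(P_k+R)$, with its maximal domain in $L^2(\mathbb R)$. An *unstable mode* is a triple $\omega=(\lambda,k,U)$ with $\operatorname{Re}\lambda>0$, $|U|_0=1$ and $A_kU=\lambda U$. We always assume that there is one with $k\in\Gamma$, and set
$$\Lambda=\sup\{\operatorname{Re}\lambda:\ (\lambda,k,U)\text{ is an unstable mode},\ k\in\Gamma\}.$$
This is finite by Lemma 4. We use three hypotheses.

**(A) Structure.** The symbols are measurable, and continuous in $k$ for almost every $\xi$. They are conjugated by $(\xi,k)\mapsto(-\xi,-k)$, and satisfy
$$J^*=-J,\quad P^*=P,\quad JP=PJ,\quad |J|\le C\langle\xi\rangle,\quad |P^{-1}|\le C/|\xi|\ \text{ for }|\xi|\ge C\langle k\rangle .$$
Moreover $|\operatorname{Re}(J_kRw,w)|\le C|w|_0^2$ for all $k$ and all $w\in H^1$.

**(W) Cauchy problem.** There is $s_0\ge3$ with the following properties. Every datum in $H^\infty$ gives a unique maximal solution $v\in C([0,T_*);H^\infty)$ of (1), and $\|v\|_{s_0}$ is unbounded if $T_*<\infty$. For $s\ge s_0$ there is a nondecreasing function $C_s(\cdot)$ such that
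$$\big|\big(J[\nabla F(Z+w)-\nabla F(Z)],w\big)_{H^s}\big|\le C_s\big(\|Z\|_{W^{s+1,\infty}}+\|w\|_s\big)\,\|w\|_s^2 .$$

If $J$ is bounded or $J=\partial_x$, then (W) and the last inequality of (A) follow from the standard energy method.

**(S) Sign condition (used only in Theorem 3).** The symbols are even in $k$, $P\ge c\langle\xi\rangle^2$, and $|JPJ|\le C(1+|\xi|+|k|)^p$ for some integer $p\ge1$. The negative spectral subspace of $L_k=P_k+R$ has dimension at most one for every $k$. For some $k_\infty$, $L_k\ge c>0$ when $|k|\ge k_\infty$.

### 1.2 Previous results

In [RT1], $P=L_0+S(ik)$. Theorems 1 and 2 of that paper state that for each $s$ there is $\eta>0$ such that suitable data of size $\delta$ in $H^s$ reach $L^2$-distance $\eta$ from the functions of $x$, in a time of order $|\log\delta|$.

The hypotheses of [RT1] include (A) and (W), up to three conventions that we have made explicit: $\nabla^2F(0)=0$, continuity of the symbols in $k$, and the continuation criterion. These hold in all the examples there. In addition, [RT1] assumes:

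- coercivity of $L_0$, nonnegativity of $S(ik)$, and positivity of $L_k$ for large $k$;
- a prescribed spectrum for $L_0+R$, with one negative eigenvalue;
- an Evans function and one-dimensional spectral stability;
- resolvent bounds at bounded frequencies, and higher order multipliers;
- on the plane, a nonvanishing analytic continuation of the Evans function to $k=0$, and resolvent bounds uniform as $k\to0$.

The method, which goes back to Grenier [G], was later adapted to water waves [RT3], the Euler–Korteweg system [Pa], and periodic waves [JLL]. These works prove instability in $L^2$-type norms for data prepared from unstable modes.

Lin and Zeng [LZ] proved exponential trichotomy for linear Hamiltonian systems of finite Morse index. Shatah and Zeng [SZ] constructed unstable manifolds for quasilinear equations with a spectral gap. These hypotheses fail for the usual line solitons on the plane: the Morse index is infinite, and the unstable spectrum fills $(0,\Lambda]$.

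On the plane, $L^2$ instability does not mean that the wave is visibly deformed. In the examples of [RT1], the perturbations constructed there tend to zero uniformly at their instability time (Remark 9).

### 1.3 New results

**Theorem 1.** Assume (A) and (W). On a cylinder, assume also that there is no unstable mode with $k=0$.

**(a)** Let $\Lambda/2<\gamma<\Lambda$. There are $\eta>0$ and a bounded rectangle $D$ with the following property. For every $s$ and every $\delta\in(0,1)$ there is a solution $v\in C([0,T];H^\infty)$ of (1) with
$$\|v(0)\|_s\le\delta,\qquad T\le\gamma^{-1}\log(1/\delta)+C_s,\qquad \inf_{f=f(x)}\|Q+v(T)-f\|_{L^2(D)}\ge\eta .$$
The datum can be taken compactly supported.

**(b)** On the plane, for all data outside a meagre subset of $H^\infty(\mathbb R^2)$, either $T_*<\infty$ or
$$\limsup_{t\to\infty}t^{-1}\log\|v(t)\|_{L^2}\ge\Lambda .$$

Part (a) gives the conclusions of both main theorems of [RT1] without any of the additional hypotheses listed above, except one-dimensional stability on the cylinder. Moreover $\eta$ and $D$ do not depend on $s$, and the instability also holds in $L^\infty$.

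To state the next result, fix $\gamma\in(\Lambda/2,\Lambda)$ and $M>0$. Let $\Sigma$ be the set of unstable modes with $k\in\Gamma$, $\operatorname{Re}\lambda\ge\gamma$ and $|\lambda|+|k|\le M$. We will see that it is compact. For a complex Borel measure $\mu$ on $\Sigma$ we use the following notation.

- $\|\mu\|$ is the total variation, and $\mu_t=e^{\lambda t}\mu$.
- $\mu$ is *real* if the map $(\lambda,k,U)\mapsto(\bar\lambda,-k,\bar U)$ sends $\mu$ to $\bar\mu$.
- On the plane, $\|\mu\|_{(2)}$ is the $L^2(dk)$ norm of the density of the image of $|\mu|$ under $\omega\mapsto k$. It is $+\infty$ if there is no density. On a cylinder, $\|\mu\|_{(2)}=\|\mu\|$.

**Theorem 2.** Assume (A), and let $F$ be real analytic. There are $r>0$ and continuous maps $V_n:\Sigma^n\to H^\infty(\mathbb R)$, with $V_1(\omega)=U$, such that
$$\Phi(\mu)=\sum_{n\ge1}\Phi_n(\mu),\qquad \Phi_n(\mu)=\int_{\Sigma^n}e^{i(k_1+\dots+k_n)y}\,V_n\,d\mu^{\otimes n},$$
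converges in every $W^{s,\infty}$ when $\|\mu\|\le r$. For every $s$,
$$\|\Phi(\mu)-\Phi_1(\mu)\|_{W^{s,\infty}}\le C_s\|\mu\|^2,\qquad \|\Phi(\mu)-\Phi_1(\mu)\|_s\le C_s\|\mu\|\,\|\mu\|_{(2)}.\tag{2}$$
If $\mu$ is real and $\|\mu\|_{(2)}<\infty$, then $\Phi(\mu_t)$ is an exact $H^\infty$ solution of (1) for all $t$ with $\|\mu_t\|\le r$.

These solutions tend to zero exponentially as $t\to-\infty$. No smallness in $L^2$ is required.

Now assume (S) and work on the plane. By Lemma 7, $A_k$ has at most one unstable eigenvalue $\sigma(k)$. It is real and simple, with spectral projection $\Pi_k$ and a real unit eigenvector $U_k=U_{-k}$ depending continuously on $k$. Put $\sigma(k)=0$ if there is no unstable eigenvalue.

Take $\gamma=2\Lambda/3$ and $M$ large. We identify $\Omega=\{\sigma\ge2\Lambda/3\}$ with a subset of $\Sigma$ through $k\mapsto(\sigma(k),k,U_k)$. For real $\varphi=\int\hat\varphi(k)e^{iky}dk$ in $H^\infty(\mathbb R^2)$, define $a$ and $\mu^\delta_t$ by
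$$\Pi_k\hat\varphi(k)=a(k)U_k,\qquad \mu_t^\delta=\delta e^{t\sigma(k)}a(k)\mathbf 1_\Omega\,dk .$$
Let $v^\delta$ be the solution of (1) with datum $\delta\varphi$.

If $\sigma$ is analytic near its maximum points, these are finite in number and of finite even order, because $\sigma$ is continuous and compactly supported. Let $m$ be the largest order, and let $k_1,\dots,k_l$ be the maximum points of that order:
$$\sigma(k_j+h)=\Lambda-\beta_jh^m+o(h^m),\qquad\beta_j>0.$$
Writing $\boldsymbol\delta_k$ for a Dirac mass, define
$$\chi_j(Y)=\int_{\mathbb R}e^{-\beta_jh^m+ihY}dh,\qquad W(z)=\Phi\Big(\sum_jz_j\boldsymbol\delta_{k_j}\Big)\Big|_{y=0}\in H^\infty(\mathbb R),$$
$$T_\delta=\frac1\Lambda\log\frac1\delta+\frac1{m\Lambda}\log\Big(\frac1\Lambda\log\frac1\delta\Big).$$
None of these depends on $\varphi$.

**Theorem 3.** Assume (A), (W) and (S) on the plane, and let $F$ be real analytic.

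**(a)** For each $s\ge s_0$ there is $c>0$ such that the following holds for every real $\varphi\in H^\infty$ and all $\delta<\delta_0(\varphi,s)$. If $T\le(1+c)\Lambda^{-1}\log(1/\delta)$ and $\|\mu_T^\delta\|\le r$, then $v^\delta$ exists on $[0,T]$ and
$$\sup_{0\le t\le T}\|v^\delta(t)-\Phi(\mu_t^\delta)\|_s\le\delta^{1/8}.$$

For (b) and (c), suppose also that $\sigma$ is analytic near its maximum points. Let $\varphi$ be a Schwartz function with $Z_\varphi:=\sum_j|a(k_j)|\chi_j(0)\ne0$. This excludes only a proper closed subspace.

**(b) Profile.** If $e^{\Lambda\tau}Z_\varphi<r$, then for every $s$,
$$\lim_{\delta\to0}\ \sup_{y\in\mathbb R}\Big|v^\delta(T_\delta+\tau,\cdot,y)-W\Big(\big(e^{\Lambda\tau}a(k_j)\,e^{ik_jy}\chi_j(yT_\delta^{-1/m})\big)_{j\le l}\Big)\Big|_s=0 .$$

**(c) Escape time.** There is $\eta_0>0$, independent of $\varphi$, such that for each $\eta\in(0,\eta_0]$ the norm $\|v^\delta(t)\|_{L^\infty}$ first reaches $\eta$ at the time
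$$\frac1\Lambda\Big(\log\frac1\delta+\frac1m\log\log\frac1\delta\Big)+O(1)\qquad(\delta\to0).$$

All three theorems apply to the five equations treated in [RT1]. Theorems 1 and 2 also apply to the hyperbolic Schrödinger equation, which [RT1] explicitly excludes. To my knowledge the three theorems are new, and Theorems 1(b) and 3 are new even for KP-I and the cubic Schrödinger equation. Theorem 3 describes the solution up to a small fixed amplitude; we make no claim about the later break-up of the wave.

**Sources of the ideas.** High order approximate solutions are due to Grenier [G]. The full series was summed in spaces of analytic functions by Grenier and Nguyen [GN]; see also Bian [B]. It is also related to the parametrization method [CFL]. Approximate eigenfunctions on unbounded domains appear in [FPS], and a Baire argument for unbounded orbits in [H]. The dominance of the fastest modes for general data was proved for periodic fluid problems in [GHS].

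The main new observation is that $(\lambda-A_k)^{-1}J_k$ is uniformly bounded, without loss of derivatives, on a cone containing all sums of two or more frequencies $(\lambda,k)$ from $\Sigma$. This lets us sum the series in a norm that measures amplitude.

## 2. The resolvent

Assume (A). For $\operatorname{Re}\lambda>0$ define
$$\rho=(\lambda-J_kP_k)^{-1},\qquad g=\rho J_k,\qquad B=gR .$$
The equation $(\lambda-A_k)w=f$ is equivalent to $(1-B)w=\rho f$.

Diagonalize the symbols $J$ and $P$ in a common orthonormal basis, with eigenvalues $i\alpha$ and $h$. The eigenvalues of $g$ are $i\alpha/(\lambda-i\alpha h)$. Since $|\lambda-i\alpha h|\ge\operatorname{Re}\lambda$ and $|\alpha h|\le|\lambda-i\alpha h|+|\lambda|$, we get
$$|g|\le\frac{|J|}{\operatorname{Re}\lambda},\qquad |Pg|\le\frac{2|\lambda|}{\operatorname{Re}\lambda}.\tag{3}$$
Use the first bound for $|\xi|\le C\langle k\rangle$ and the second elsewhere. This gives
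$$|g|\le C\frac{1+|\lambda|+|k|}{\operatorname{Re}\lambda},\qquad \langle\xi\rangle|g|\le C\frac{(1+|\lambda|+|k|)^2}{\operatorname{Re}\lambda}.\tag{4}$$

**Lemma 4.**

1. On each $H^s(\mathbb R)$, $B$ is compact, holomorphic in $\lambda$, and norm continuous in $(\lambda,k)$. Unstable eigenfunctions lie in $H^\infty$, and $\Sigma$ is compact in $\mathbb C\times\mathbb R\times H^s$ for all $s$.
2. There are constants $c_s\ge c_0\ge0$, independent of $k$, such that $(\operatorname{Re}\lambda-c_s)|w|_s\le|f|_s$ whenever $w,f\in H^\infty$ and $(\lambda-A_k)w=f$. In particular $\Lambda\le c_0$.
3. Let $\lambda_0$ be an unstable eigenvalue of $A_{k_0}$. Every disc centred at $\lambda_0$ contains an eigenvalue of $A_k$ for all $k$ close enough to $k_0$.

*Proof.* (1) Write $B=(g\langle D_x\rangle)(\langle D_x\rangle^{-1}R)$. The second factor is compact because $R\in H^\infty$. The first is locally bounded by (4), holomorphic in $\lambda$, and strongly continuous by dominated convergence. So the product is compact and norm continuous.

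By (4), $B$ maps $H^s$ to $H^{s+1}$, locally uniformly in $(\lambda,k)$. Hence $U=BU$ implies $U\in H^\infty$, with uniform bounds on $\Sigma$. If $(\lambda_n,k_n,U_n)\in\Sigma$ and $(\lambda_n,k_n)\to(\lambda,k)$, then $U_n=B(\lambda,k)U_n+o(1)$ has a convergent subsequence. So $\Sigma$ is compact.

(2) The symbol $JP$ is skew-Hermitian, so $\operatorname{Re}\lambda\,|w|_s^2=\operatorname{Re}(f+J_kRw,w)_{H^s}$. For $j\le s$, write
$$\partial_x^jJ_kRw=J_kR\,\partial_x^jw+J_k[\partial_x^j,R]w .$$
The first term is handled by the last inequality of (A). The second has $L^2$ norm at most $C|w|_s$.

(3) By (2) and the analytic Fredholm theorem, $\lambda_0$ is isolated. On a small circle around it, $(1-B(\lambda,k))^{-1}$ is bounded uniformly for $k$ near $k_0$. Suppose that the disc contains no eigenvalue of $A_{k_n}$ for some $k_n\to k_0$. The maximum principle then bounds $(1-B(\lambda_0,k_n))^{-1}$ uniformly. So $1-B(\lambda_0,k_0)$ is injective, a contradiction. ∎

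If $\lambda$ is not an eigenvalue of $A_k$, then $1-B$ is invertible on every $H^s$. Put $G=(1-B)^{-1}g$. Then $w=Gf$ is the unique solution of $(\lambda-A_k)w=J_kf$. The family $G$ is locally bounded and strongly continuous on $H^s$, and
$$G=g+gRG=g+GRg,\qquad(\lambda-A_k)^{-1}=\rho+GR\rho .\tag{5}$$

**Lemma 5.** For every $s$, $G$ is uniformly bounded on $H^s$ over the cone
$$\mathcal C=\{(\lambda,k):\ k\in\Gamma,\ \operatorname{Re}\lambda\ge2\gamma,\ |\lambda|+|k|\le(M/\gamma)\operatorname{Re}\lambda\}.$$

*Proof.* Since $2\gamma>\Lambda$, the cone contains no eigenvalue. This settles its compact part $\operatorname{Re}\lambda\le2c_s+1$. On the rest, for $f\in H^\infty$ we have $(\lambda-A_k)(Gf-gf)=J_kRgf$. Lemma 4(2) and (4) give
$$|Gf|_s\le|gf|_s+\frac{C}{\operatorname{Re}\lambda}|gf|_{s+1}\le C|f|_s .\qquad∎$$

## 3. The series: proof of Theorem 2

### 3.1 The coefficients

In this subsection $F$ need only be smooth. Let $N_j=\nabla^{j+1}F(Q)/j!$, viewed as a complex $j$-linear map with values in $\mathbb C^d$. The hierarchy associated with (1) is
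$$\partial_tw_n=Aw_n+J\sum_{j=2}^n\ \sum_{n_1+\dots+n_j=n}N_j[w_{n_1},\dots,w_{n_j}],\qquad n\ge1,\tag{6}$$
where all $n_i\ge1$. Set $V_1(\omega)=U$. For $n\ge2$ define functions of $(\omega_1,\dots,\omega_n)\in\Sigma^n$ by
$$f_n=\sum_{j=2}^n\ \sum_{n_1+\dots+n_j=n}N_j[V_{n_1},\dots,V_{n_j}],\qquad V_n=G\Big(\sum_i\lambda_i,\sum_ik_i\Big)f_n .$$
Here $V_{n_1}$ is evaluated at the first $n_1$ modes, $V_{n_2}$ at the next $n_2$, and so on.

The argument of $G$ lies in $\mathcal C$. So $V_n$ is well defined and continuous into every $H^s$. Put $a_{n,s}=\sup|V_n|_s$ and $b_{n,s}=\sup|f_n|_s$. Lemma 5, the identity $V_n=g(RV_n+f_n)$ and (4) give, for $n\ge2$,
$$a_{n,1}\le Cb_{n,1},\qquad a_{n,s+1}\le C_s\,n\,(a_{n,s}+b_{n,s}).\tag{7}$$

By construction, $w_n=\Phi_n(\mu_t)$ solves (6). Conjugating all the modes conjugates $V_n$, so $w_n$ is real when $\mu$ is real. Since $|\sum k_i|\le nM$,
$$\|\Phi_n(\mu)\|_{W^{s,\infty}}\le C_sn^sa_{n,s+1}\|\mu\|^n,\qquad \|\Phi_n(\mu)\|_s\le C_sn^sa_{n,s}\|\mu\|^{n-1}\|\mu\|_{(2)}.\tag{8}$$
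To see the second bound on the plane, let $\psi(k)$ be the density defining $\|\mu\|_{(2)}$. The Fourier transform in $y$ of $\Phi_n(\mu)$ has $H^s_x$ norm at most $a_{n,s}\psi^{*n}(k)$. Now apply Plancherel's theorem and Young's inequality.

### 3.2 Convergence

Let $F$ be analytic. By Cauchy's estimates on the closure of $Q(\mathbb R)$, there is $K$, independent of $i$, such that $\sup_x|\partial_x^iN_j|\le C_iK^j$. Enlarging $K$, we also have $N(v)=\sum_{j\ge2}N_j[v,\dots,v]$ for $|v|\le1/K$.

When at most $s$ derivatives fall on a product, at most $s$ factors are differentiated. The others can be estimated by $\|w\|_{L^\infty}\le|w|_1$. Hence for $s\ge1$,
$$|N_j[w_1,\dots,w_j]|_s\le C_sj^sK^j\sum_{I}\ \prod_{i\in I}|w_i|_s\prod_{i\notin I}|w_i|_1 ,$$
where $I$ runs over the at most $j^s$ subsets of $\{1,\dots,j\}$ of cardinality $\min(j,s)$. Put $h_s(z)=\sum_na_{n,s}z^n$. Coefficient by coefficient, we obtain
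$$\sum_nb_{n,s}z^n\le C_s\sum_{j\ge2}j^{2s}K^j\,h_s(z)^{\min(j,s)}\,h_1(z)^{\max(j-s,0)}.\tag{9}$$

Let $h^{(n)}$ be the $n$-th partial sum of $h_1$. By (7) and (9) with $s=1$,
$$h^{(n)}(z)\le a_{1,1}z+C\sum_{j\ge2}j^2\big(Kh^{(n-1)}(z)\big)^j\qquad(z\ge0).$$
If $r$ is small, induction on $n$ gives $h_1(z)\le2a_{1,1}z\le1/(2K)$ on $[0,2r]$.

Suppose that $h_s$ is finite on $[0,2r)$. Then (9) is finite there, because $Kh_1\le1/2$. By (7), $h_{s+1}$ is finite there too. So every $h_s$ has radius of convergence at least $2r$.

With (8), this proves the convergence of $\Phi$ and the bounds (2). Since $|\Phi(\mu)|\le1/(2K)$ and all series converge absolutely, we may sum (6) over $n$. This shows that $\Phi(\mu_t)$ solves (1). ∎

We record two further properties. First,
$$\Phi(\mu)(\cdot,y)=\Phi(e^{iky}\mu)(\cdot,0).\tag{10}$$
Second, *the map $\mu\mapsto\Phi(\mu)(\cdot,0)$ is sequentially weak-$*$ continuous from $\{\|\mu\|\le r\}$ to $H^s(\mathbb R)$.* Indeed, the series converges uniformly on this ball. Also, each $V_n$ is a uniform limit of finite sums of terms $\psi_1(\omega_1)\cdots\psi_n(\omega_n)w$, with $\psi_i\in C(\Sigma)$ and $w\in H^s$.

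## 4. Proof of Theorem 1

**Lemma 6.** Assume (A) and (W), and let $s\ge s_0$.

**(i)** Let $V\in C([t_0,t_1];H^\infty)$ solve $\partial_tV=AV+JN(V)+E$, with $\|V\|_{W^{s+1,\infty}}\le C_0$. There is $b=b(s,C_0)>0$ such that, for any datum $v(t_0)\in H^\infty$, the solution $v$ of (1) exists and satisfies
$$\|v(t)-V(t)\|_s\le e^{b(t-t_0)}\|v(t_0)-V(t_0)\|_s+\int_{t_0}^te^{b(t-\tau)}\|E(\tau)\|_s\,d\tau$$
as long as $t\le t_1$ and the right side is less than $1$.

**(ii)** Let $X(t)=\theta e^{\gamma(t-t_1)}$ with $\gamma>0$. Let real functions $w_n$ solve (6) on $[t_0,t_1]$, with $\|w_n\|_{s'}\le C_{n,s'}X^n$ for all $n,s'$. Suppose that $(n_0+1)\gamma>b(s,1)$. If $\theta\le\theta_0$, the solution with datum $\sum_{n\le n_0}w_n(t_0)$ exists on $[t_0,t_1]$ and
$$\Big\|v-\sum_{n\le n_0}w_n\Big\|_s\le CX^{n_0+1}.$$
Here $\theta_0$ and $C$ depend only on $s,\gamma,n_0$ and the constants $C_{n,s'}$.

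*Proof.* (i) The group $e^{tJP}$ is unitary on $H^s$. While $\|v-V\|_s\le1$, hypothesis (W) with $Z=Q+V$ gives
$$\frac d{dt}\|v-V\|_s\le b\|v-V\|_s+\|E\|_s .$$
Apply Gronwall's lemma and the continuation criterion.

(ii) For small $\theta$, the sum $V=\sum_{n\le n_0}w_n$ satisfies $\|V\|_{W^{s+1,\infty}}\le1$. Taylor's formula and (6) give $\|E\|_s\le CX^{n_0+1}$. Apply (i). ∎

It is important that $b$ does not depend on the $L^2$ norm of $V$.

**Wave packets.** Work on the plane, and let $\Lambda/2<\gamma<\Lambda$. By Lemma 4(3) and conjugation symmetry, for large $M$ the image of $\Sigma$ under $\omega\mapsto k$ contains a compact interval $I\subset(0,\infty)$ of positive length. A continuous surjection between compact metric spaces has a Borel section. So we can select modes $\omega(k)\in\Sigma$, $k\in I$, measurably.

For an interval $I'\subset I$, let $\mu^{I'}$ be the image of Lebesgue measure on $I'$ under this selection, plus its image under the conjugate selection. This measure is real, and
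$$\|\mu^{I'}\|=2|I'|,\qquad\|\mu^{I'}\|_{(2)}=(2|I'|)^{1/2},\qquad\|\Phi_1(\mu^{I'}_t)\|_0\ge|I'|^{1/2}e^{\gamma t}\quad(t\ge0).\tag{11}$$

**Proof of (a).** On the plane take $\mu=\mu^I$. On a cylinder, take $M$ large and let $\mu$ be the sum of the Dirac masses at a mode of $\Sigma$ and at its conjugate. This mode has $k\ne0$ by hypothesis.

In both cases $\Phi_1(\mu)$ is continuous and is not a function of $x$ alone. So on some bounded rectangle $D$ it has $L^2(D)$-distance $d_0>0$ from all functions of $x$.

By (8), the functions $w_n=\Phi_n(\theta\mu_t)$ satisfy $\|w_n\|_{s'}\le C_{n,s'}(\theta e^{\gamma t})^n$ for $t\le0$. Apply Lemma 6(ii) on $[-T,0]$, with $s=s_0$ and a fixed admissible $n_0$. For every $T>0$ we obtain a solution with
$$\|v(-T)\|_s\le C_se^{-\gamma T}\quad\text{for all }s,\qquad\|v(0)-\theta\Phi_1(\mu)\|_{s_0}\le C\theta^2 .$$
The constants do not depend on $T$.

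Fix $\theta\le\theta_0$ with $C\theta\le d_0/2$, and put $\eta=\theta d_0/4$. Then $Q+v(0)$ has distance at least $2\eta$ in $L^2(D)$ from the functions of $x$. Choose $T$ with $C_se^{-\gamma T}=\delta/2$, taking $C_s\ge1$, and translate time. Finally, by Lemma 6(i), we may replace the datum by a $C_c^\infty$ function sufficiently close to it in $H^{\max(s,s_0)}$. ∎

**Proof of (b).** For $n\in\mathbb N$ and rational $\gamma_0\in(\Lambda/2,\Lambda)$, let $\mathcal E$ be the set of data whose solution is global and satisfies $\|v(t)\|_0\le ne^{\gamma_0t}$ for all $t\ge0$. It suffices to show that each such set is nowhere dense.

Let $\mathcal O\subset H^\infty$ be open, and let $v$ be a solution with $v(0)\in\mathcal E\cap\mathcal O$. Take $\gamma\in(\gamma_0,\Lambda)$, the corresponding interval $I$, and subintervals $I_\varepsilon$ of length $\varepsilon$. Put
$$z_\varepsilon(t)=\varepsilon^{-1/2}\Phi_1(\mu_t^{I_\varepsilon}).$$
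This solves $\partial_tz=Az$, and $\|z_\varepsilon(t)\|_0\ge e^{\gamma t}$ for $t\ge0$. By (8) and (11), on bounded time intervals it is bounded in every $H^s$ and is $O(\varepsilon^{1/2})$ in every $W^{s,\infty}$.

Fix $\theta>0$ such that $v(0)+\theta z_\varepsilon(0)\in\mathcal O$ for all $\varepsilon$. Then fix $T$ such that $\theta e^{\gamma T}>2ne^{\gamma_0T}+1$. The function $V=v+\theta z_\varepsilon$ solves (1) up to the error
$$E=-J\int_0^1\big(\nabla^2F(Q+v+\zeta\theta z_\varepsilon)-\nabla^2F(Q)\big)\,d\zeta\ \theta z_\varepsilon .$$
The matrix in this formula is bounded in $H^{s_0+1}$ on $[0,T]$. Hence $\|E\|_{s_0}=O(\varepsilon^{1/2})$ there.

Take $\varepsilon$ small. By Lemma 6(i), every datum in some neighbourhood of $V(0)$ gives a solution $\tilde v$ on $[0,T]$ with
$$\|\tilde v(T)\|_0\ge\theta e^{\gamma T}-ne^{\gamma_0T}-1>ne^{\gamma_0T}.$$
So $\mathcal O$ contains a nonempty open set disjoint from $\mathcal E$. ∎

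## 5. The linear flow under the sign condition

In this section we assume (A) and (S), and work on the plane.

**Lemma 7.** Each $A_k$ has at most one unstable eigenvalue $\sigma(k)$, and it is real and algebraically simple. The function $\sigma$ is even, continuous and compactly supported. On $\{\sigma>0\}$ the projection $\Pi_k$ is locally bounded and strongly continuous on each $H^s$, and $U_k$ can be chosen real, even in $k$ and continuous.

*Proof.* By the analytic Fredholm theorem, unstable eigenvalues have finite algebraic multiplicity. Let $Y$ be the sum of the generalized eigenspaces of finitely many of them. Along a Jordan chain we have $w=gRw+\rho w'$. So (3), (4) and induction show that $w$ and $P_kw$ lie in $H^\infty$ for all $w\in Y$.

Since $\operatorname{Re}(L_kw,J_kL_kw)=0$, the form $(L_kw,w)$ is conserved by the flow of $A_k$ on $Y$. Letting $t\to-\infty$ shows that it vanishes on $Y$. In particular $Y=0$ for $|k|\ge k_\infty$.

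If $\dim Y\ge2$, some nonzero $w\in Y$ is orthogonal to the negative spectral subspace of $L_k$. Then $(L_kw,w)=0$ forces $L_kw=0$. Thus $A_kw=0$, which is impossible in $Y$. So $\dim Y\le1$.

By evenness, $A_k=A_{-k}$ commutes with complex conjugation. Hence $\sigma$ is real and even. It is lower semicontinuous by Lemma 4(3). It is upper semicontinuous because it is bounded and $B$ is norm continuous.

The claims about $\Pi_k$ follow by integrating (5) around $\sigma(k)$. Normalizing $\Pi_kU_{k_0}$ gives a continuous real unit eigenvector near any $k_0$. These local choices patch, up to sign, along each interval of $\{\sigma>0\}\cap[0,\infty)$. Extend evenly. ∎

By Lemma 4(2) and the Hille–Yosida theorem, $A_k$ generates a semigroup on each $H^s$ with norm at most $e^{c_st}$. Its domain is dense because $(1-B)^{-1}\rho$ has dense range. The Fourier transform in $y$ then defines $e^{tA}$.

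**Lemma 8.** For every $s$ there is $s'$ such that, for $t\ge0$ and $\varphi\in H^\infty$,
$$\Big\|e^{tA}\varphi-\int_\Omega e^{t\sigma(k)+iky}\,\Pi_k\hat\varphi(k)\,dk\Big\|_s\le Ce^{3\Lambda t/4}\|\varphi\|_{s'},\qquad\|e^{tA}\varphi\|_s\le Ce^{\Lambda t}\|\varphi\|_{s'} .$$

*Proof.* We estimate $G$ on the closed set
$$\mathcal U=\{(\lambda,k):\operatorname{Re}\lambda\ge\Lambda/2,\ |\lambda-\sigma(k)|\ge\Lambda/12\},$$
which contains no eigenvalue.

*Step 1: $|Gf|_0\le C|\lambda||f|_0$ on $\mathcal U$.* Let $f\in H^\infty$ and $w=Gf$. By (3) and (5), $P_kw\in H^\infty$. Pair the equation $\lambda w=J_k(L_kw+f)$ with $L_kw+f$ and take real parts. This gives
$$(L_kw,w)\le C|\lambda||w|_0|f|_0.\tag{12}$$
The claim follows for $|k|\ge k_\infty$. By compactness, it remains to treat $|k|\le k_\infty$ with $|\lambda|$ large.

The map $R:H^1\to L^2$ is compact. So for every $\varepsilon>0$ there are finitely many $e_i\in H^\infty$ such that
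$$|(Rw,w)|\le\varepsilon|w|_1^2+C\sum_i|(w,e_i)|^2\qquad(w\in H^1).$$
Indeed, otherwise there would be a weakly null sequence in the unit sphere of $H^1$ with $|(Rw,w)|\ge\varepsilon$.

Put $\mathcal N=|P_k^{1/2}w|_0$, so that $|w|_1\le C\mathcal N$. The bound on $JPJ$ shows that $|P_k^{1/2}J_ke_i|_0$ is bounded for $|k|\le k_\infty$. Hence
$$|\lambda||(w,e_i)|=|(L_kw+f,J_ke_i)|\le C(\mathcal N+|f|_0).$$
With $\varepsilon$ small, (12) now gives
$$\mathcal N^2\le C|\lambda|\mathcal N|f|_0+\tfrac12\mathcal N^2+C|\lambda|^{-2}(\mathcal N^2+|f|_0^2).$$
This proves the claim for large $|\lambda|$.

*Step 2: decay in $\lambda$, with loss of derivatives.* By (3) and (S), $\langle\xi\rangle|g|\le C|\lambda|$ on $\mathcal U$. Iterating $w=g(Rw+f)$ gives $|Gf|_s\le C|\lambda|^{s+1}|f|_s$.

On the other hand $\lambda g=J+\rho JPJ$, so
$$|g|\le C|\lambda|^{-1}(1+|\xi|+|k|)^p .$$
By (5), $G=\sum_{j<n}g(Rg)^j+G(Rg)^n$. Take $n=s+2$ and $q=pn$. Then
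$$|Gf|_s\le C|\lambda|^{-1}\langle k\rangle^q|f|_{s+q}\quad\text{on }\mathcal U.\tag{13}$$

*Step 3: Laplace inversion.* By (5), the Laplace transform of $e^{tA_k}f-e^{tJ_kP_k}f$ is $GR\rho f$. For $\beta>0$, diagonalizing $JP$ gives
$$\int_{\mathbb R}|\rho(\beta+i\tau)f|_{s+q}^2\,d\tau=\frac\pi\beta|f|^2_{s+q}.$$
By (13) and Cauchy–Schwarz, the integral of $|GR\rho f|_s$ along any vertical line in $\mathcal U$ is at most $C\langle k\rangle^q|f|_{s+q}$. So the inversion integral converges absolutely.

Move the line of integration to $\operatorname{Re}\lambda=\Lambda/2$ if $k\in\Omega$, and to $\operatorname{Re}\lambda=3\Lambda/4$ otherwise. Both lines lie in $\mathcal U$, and the horizontal contributions vanish by (13). A pole is crossed only when $k\in\Omega$, with residue $e^{t\sigma(k)}\Pi_kf$. Therefore
$$|e^{tA_k}f-\mathbf 1_\Omega(k)e^{t\sigma(k)}\Pi_kf|_s\le Ce^{3\Lambda t/4}\langle k\rangle^q|f|_{s+q}.$$
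Plancherel's theorem gives the first assertion. The second follows because $\Pi_k$ is bounded on the compact set $\Omega$. ∎

## 6. Proof of Theorem 3

**Proof of (a).** By (2) and (8), $\|\Phi(\mu)\|_{W^{s+1,\infty}}\le C_0$ whenever $\|\mu\|\le r$. Let $b=b(s,C_0)$, and fix $0<c<\min(1,\Lambda/(16b))$. Put
$$T_1=(1-c)\Lambda^{-1}\log(1/\delta),\qquad X(t)=\delta e^{\Lambda t}.$$

We compare two solutions of the hierarchy (6). The first, $(w_n)$, has data $w_1(0)=\varphi$ and $w_n(0)=0$ for $n\ge2$. The second is $\tilde w_n=\Phi_n(\mu_t^1)$. Since $|a(k)|\le C|\hat\varphi(k)|_0$, we have $a\in L^2(\Omega)\subset L^1(\Omega)$.

We claim that for all $n,s'$ and $t\ge0$,
$$\|w_n\|_{s'}+\|\tilde w_n\|_{s'}\le C_{n,s'}e^{n\Lambda t},\qquad\|w_n-\tilde w_n\|_{s'}\le C_{n,s'}e^{(n-1/4)\Lambda t}.\tag{14}$$
The bound on $\tilde w_n$ is (8), so it suffices to bound the difference. For $n=1$ this is Lemma 8.

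For $n\ge2$, argue by induction. By multilinearity, the source terms in (6) differ by $O(e^{(n-1/4)\Lambda t})$ in every Sobolev norm. Duhamel's formula and Lemma 8 give
$$\|w_n-\tilde w_n\|_{s'}\le Ce^{\Lambda t}+C\int_0^te^{\Lambda(t-\tau)}e^{(n-1/4)\Lambda\tau}d\tau\le Ce^{(n-1/4)\Lambda t}.$$
This proves (14).

On $[0,T_1]$ we have $X\le\delta^c$. Choose $n_0$ admissible in Lemma 6(ii), with rate $\Lambda$, and such that $(n_0+1)c\ge1/4$. For small $\delta$, that lemma, together with (8) and the convergence proved in §3.2, gives
$$\Big\|v^\delta-\sum_{n\le n_0}\delta^nw_n\Big\|_s+\Big\|\Phi(\mu_t^\delta)-\sum_{n\le n_0}\delta^n\tilde w_n\Big\|_s\le CX^{n_0+1}\le C\delta^{1/4}.$$
By (14), the two finite sums differ by at most $CXe^{-\Lambda t/4}=C\delta^{1/4}X^{3/4}$. Thus
$$\|v^\delta(t)-\Phi(\mu_t^\delta)\|_s\le C\delta^{1/4}\qquad(0\le t\le T_1).$$

Suppose that $T>T_1$. The norm $\|\mu_t^\delta\|$ is nondecreasing in $t$, so $\Phi(\mu_t^\delta)$ is an exact solution on $[T_1,T]$. This interval has length at most $2c\Lambda^{-1}\log(1/\delta)$. Lemma 6(i) extends $v^\delta$ to it, with error at most $C\delta^{1/4-2bc/\Lambda}$. This is at most $\delta^{1/8}$ for small $\delta$. ∎

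**Proof of (b).** Write $T=T_\delta$, and note that $\delta e^{\Lambda T}T^{-1/m}\to1$. The function $a$ is continuous by Lemma 7.

Near $k_j$, substitute $k=k_j+hT^{-1/m}$. By dominated convergence, the density of $\mu^\delta_{T+\tau}$ in the variable $h$ tends in $L^1(dh)$ to
$$e^{\Lambda\tau}a(k_j)e^{-\beta_jh^m}.$$
A maximum point of order $m'<m$ contributes a mass $O(T^{1/m-1/m'})=o(1)$. Away from the maximum points the mass is exponentially small in $T$. Hence
$$\|\mu^\delta_{T+\tau}\|\to e^{\Lambda\tau}Z_\varphi<r.\tag{15}$$
By (a) and Sobolev embedding in $y$, we may replace $v^\delta(T+\tau)$ by $\Phi(\mu^\delta_{T+\tau})$.

Take any sequence $\delta\to0$ and any points $y_\delta$. After passing to a subsequence, $y_\delta T^{-1/m}\to Y\in[-\infty,\infty]$ and $e^{ik_jy_\delta}\to\zeta_j$ for each $j$. Set $\chi_j(\pm\infty)=0$. The $L^1$ convergence above and the Riemann–Lebesgue lemma give
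$$e^{iky_\delta}\mu^\delta_{T+\tau}\ \overset{*}{\rightharpoonup}\ \sum_jz_j\boldsymbol\delta_{k_j},\qquad z_j=e^{\Lambda\tau}a(k_j)\zeta_j\chi_j(Y).$$
By (10) and weak-$*$ continuity, $\Phi(\mu^\delta_{T+\tau})(\cdot,y_\delta)\to W(z)$ in $H^s$. The profile in (b), evaluated at $y_\delta$, has the same limit. Since the points $y_\delta$ were arbitrary, the convergence is uniform in $y$. ∎

**Proof of (c).** Put $\theta=e^{\Lambda\tau}Z_\varphi$ and suppose $\theta<r$. By (a), (2), (8) and (15),
$$\sup_{0\le t\le T_\delta+\tau}\|v^\delta(t)\|_{L^\infty}\le C\theta+o(1).$$
This is less than $\eta$ if $\tau$ is negative enough, which gives the lower bound on the escape time.

For the upper bound, let $z_j=e^{\Lambda\tau}a(k_j)\chi_j(0)$, so that $\sum|z_j|=\theta$. By (b) and (2), $v^\delta(T_\delta+\tau)$ converges pointwise to
$$\sum_jz_je^{ik_jy}U_{k_j}(x)+O(\theta^2).$$
Taking the mean value in $y$ against $e^{-ik_jy}$ shows that the sum has supremum at least $\max_j|z_j|\|U_{k_j}\|_{L^\infty}\ge c_*\theta$. Therefore
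$$\liminf_{\delta\to0}\|v^\delta(T_\delta+\tau)\|_{L^\infty}\ge c_*\theta-C\theta^2,$$
where $c_*>0$ and $C$ do not depend on $\varphi$. Fix $\theta<r$ with $C\theta\le c_*/2$, choose $\tau$ accordingly, and set $\eta_0=c_*\theta/4$. ∎

**Remark 9.** In [RT1, §7] the datum is a wave packet concentrated near a maximum point of order $m$. The instability time $T$ is defined there by $\delta e^{\Lambda T}(1+T)^{-1/(2m)}=\text{const}$. At that time $\|\mu^\delta_T\|=O(T^{-1/(2m)})$. So, under the hypotheses of Theorem 3(a),
$$\|v^\delta(T)\|_{L^\infty}=O(|\log\delta|^{-1/(2m)})\to0 .$$
A deformation of fixed size appears later, after a further time $(2m\Lambda)^{-1}\log\log(1/\delta)+O(1)$.

## 7. Examples

### The five equations of [RT1]

These are the generalized KP-I, cubic Schrödinger, Boussinesq, Zakharov–Kuznetsov and KP-BBM equations, with the parameters treated in [RT1, §8]. In each case $F$ is a polynomial, and $J$ is bounded or equal to $\partial_x$. The conditions on the symbols in (A) and (S) are immediate from their formulas.

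The spectral conditions in (S) and the existence of an unstable mode are verified in [RT1, §8]. Analyticity of $\sigma$ near its maximum points is shown in [RT1, §7]. So Theorems 1–3 apply to all five equations.

### KP-I

Consider
$$u_t-u_x+uu_x+u_{xxx}-\partial_x^{-1}u_{yy}=0,\qquad Q=3\operatorname{sech}^2(x/2).$$
By Alexander, Pego and Sachs [APS], in the form stated in [RT2, §2.1], the unstable modes are given by
$$2\sigma=\nu(\nu-1)(2-\nu),\qquad|k|=\tfrac{\sqrt3}4\nu(2-\nu),\qquad1<\nu<2 .$$
Equivalently, $\sigma^2=\frac43k^2(1-4|k|/\sqrt3)$. The maximum points are $\pm1/(2\sqrt3)$, with $\Lambda=1/(3\sqrt3)$, $m=2$ and $\beta_j=2\sqrt3$.

For every Schwartz function $\varphi$ with $a(1/(2\sqrt3))\neq0$, the escape time is therefore
$$3\sqrt3\,\Big(\log\frac1\delta+\frac12\log\log\frac1\delta\Big)+O(1).$$
Near that time the perturbation is asymptotic to the exact unstable solution of transverse period $4\sqrt3\,\pi$ given by Theorem 2, with its amplitude parameter modulated by the Gaussian $\exp\big(-y^2/(8\sqrt3\,T_\delta)\big)$.

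### The hyperbolic Schrödinger equation

Consider
$$i\psi_t+\psi_{xx}-\psi_{yy}+2|\psi|^2\psi=0$$
and its line soliton $e^{it}\operatorname{sech}x$. Writing $\psi=e^{it}(u_1+iu_2)$ gives our equation with
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad P=\xi^2+1-k^2,\qquad F(u)=-\tfrac12|u|^4 .$$
The sign condition fails, but (A) and (W) hold.

There is no unstable mode at $k=0$ [We]. There is one for every sufficiently large $|k|$, by Pelinovsky, Ruvinskaya, Kurkina and Deconinck [PRKD, Theorem 1]. Every lattice $\kappa\mathbb Z$ contains such a $k$. Theorems 1 and 2 therefore give the following.

**Corollary 10.** The line soliton of the hyperbolic cubic Schrödinger equation is nonlinearly unstable, in the sense of Theorem 1(a), on the plane and on cylinders of every period. In each case there is a solution, depending nontrivially on $y$, whose difference from the soliton tends to zero exponentially in every $H^s$ as $t\to-\infty$.
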